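\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\caa}{(\underline{CA},\underline{A})}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}

\title[Loop spaces and skeleta of flag complexes]{A short proof of the loop space decomposition of polyhedral products associated to skeleta of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55P35.}
\keywords{polyhedral product, loop space, flag complex, homotopy fibre}

\begin{document}

\begin{abstract}
Stanton showed that if $K$ is the $k$-skeleton of a flag complex and each $\Sigma A_i$ is a finite type wedge of simply connected spheres, then $\Omega\caa^K$ is a finite type product of spheres and loops on spheres. We give a short proof by computing the homotopy fibre of the map which forgets one vertex. The proof uses no localisation and no theorem about retracts, and it produces the factors recursively.
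\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Polyhedral products bring together constructions from toric topology, combinatorics and geometric group theory; a survey is given in \cite{BBC}. We are concerned with those built from cones. Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ in which every singleton is a face, and let $A_1,\dots,A_m$ be pointed $CW$-complexes with reduced cones $CA_i$. The \emph{support} of a point $z\in\prod_i CA_i$ is the set $\supp(z)=\{i : z_i\notin A_i\}$, and the \emph{polyhedral product} is
\[
\caa^K=\Big\{z\in\prod_{i=1}^m CA_i \;:\; \supp(z)\in K\Big\}.
\]
Taking every $A_i=S^1$ gives the \emph{moment-angle complex} $\mathcal{Z}_K$. The complex $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face.

Two classes of spaces appear throughout. We write $X\in\W$ if $X$ has the homotopy type of a finite type wedge of simply connected spheres. We write $X\in\PP$ if $X$ is an $H$-space with the homotopy type of a finite type product of spheres $S^n$, $n\geq 1$, and loop spaces $\Omega S^n$, $n\geq 2$. Empty wedges and products are allowed. Infinite products are weak products, as in the Hilton--Milnor theorem.

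Panov and Theriault \cite[Corollary 7.3]{PT} proved that $\Omega\mathcal{Z}_K\in\PP$ when $K$ is flag, and Vylegzhanin \cite{V} later counted the factors. Stanton \cite[Theorem 1.1]{S1} extended the result of Panov and Theriault as follows. Our aim is to give a simpler proof of his theorem.

\begin{theorem}
\label{thm:main}
Suppose that $K$ is the $k$-skeleton of a flag complex on $[m]$, for some $k\geq 0$, and that each $A_i$ is a path connected $CW$-complex with $\Sigma A_i\in\W$. Then $\Omega\caa^K\in\PP$.
\end{theorem}

The hypothesis on $K$ holds for all flag complexes and all graphs, and the hypothesis on $A_i$ holds for spheres of positive dimension. This gives the following special case.

\begin{corollary}
If $K$ is a flag complex or a graph, then $\Omega\mathcal{Z}_K\in\PP$. \qed
\end{corollary}

The proof in \cite{S1} writes $K$ as a union of two full subcomplexes and applies decomposition theorems from \cite{GT,P,T2}, with skeleta of simplices treated as a separate case. Some of the resulting factors are known only as retracts of spaces in $\PP$. The main work is therefore to show that $\PP$ is closed under retracts, which takes localisation, the atomicity of loops on spheres, and Hopf invariants. Later extensions \cite{S2,E,SV1} build on this closure theorem. For skeleta of flag complexes, Poincar\'e series which count the factors are calculated in \cite{SV2}.

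We avoid retracts by identifying every factor as it appears. For $I\subseteq[m]$, let $K_I=\{\sigma\in K:\sigma\subseteq I\}$ be the full subcomplex on $I$, and put
\[
Z_I=\caa^{K_I}\subseteq\prod_{i\in I}CA_i,\qquad A^I=\prod_{i\in I}A_i .
\]
For $I\subseteq J$, let $H_{J,I}$ be the homotopy fibre of the coordinate projection $Z_J\to Z_I$. Note that $H_{J,\emptyset}=Z_J$. Write $Y_+$ for a space $Y$ with a disjoint basepoint added.

\begin{theorem}
\label{thm:fibre}
Let $K$ be the $k$-skeleton of a flag complex on $[m]$, and let $A_1,\dots,A_m$ be any path connected pointed $CW$-complexes. Fix a vertex $v$, let $N$ be its set of neighbours, and put $M=[m]\setminus\{v\}$ and $R=M\setminus N$. Then
\begin{equation}
\label{eq:H}
H_{[m],M}\simeq\Sigma\big(G\times A^R\times\Omega H_{M,N}\big)\wedge A_v,
\end{equation}
where $G$ is a space whose suspension is
\begin{equation}
\label{eq:G}
\Sigma G\simeq\bigvee_{\sigma\in K_N,\ |\sigma|=k+1}\Big(\bigwedge_{i\in\sigma}\Sigma A_i\Big)\wedge\big(A^{N\setminus\sigma}\times\Omega Z_N\big)_+ .
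\end{equation}
\end{theorem}

The loop spaces on the right hand sides involve fewer than $m$ vertices, so Theorem~\ref{thm:main} follows by an induction in which any vertex may be removed. Apart from basic properties of fibrations and suspensions, the only results we quote in the proof are the Hilton--Milnor theorem and the James splitting.

Theorem~\ref{thm:fibre} is proved in three steps, each of which has precedents. The first, Lemma~\ref{lem:join}, is known: it comes from Theriault's notes \cite{T1} and is used in \cite{E} and \cite[Section 5]{SV1}. The closest earlier work is \cite[Section 2]{E}. There Eldridge splits off the fibre of the inclusion of a full subcomplex, and deduces from the closure theorem that $H_{[m],M}\in\W$ once $\Omega\caa^K\in\PP$ is known. Our second step, Lemma~\ref{lem:neighbours}, is a relative form of that splitting, and it rests on a null homotopy familiar from \cite{GT,T2}. The third, Lemma~\ref{lem:top}, follows Ganea's method \cite{G} of studying a fibration over an attached cone. Our contribution is the observation that, for a skeleton of a flag complex, these steps compute $H_{[m],M}$ outright. The closure theorem, which is of independent interest, is neither used nor reproved.

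Section~\ref{sec:prelim} collects standard facts. Theorem~\ref{thm:fibre} is proved in Section~\ref{sec:fibre}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:loops}.

\section{Preliminary material}
\label{sec:prelim}

We work with compactly generated spaces. All the pointed spaces below are well pointed and have the homotopy type of $CW$-complexes.

\subsection{Relations between $\W$ and $\PP$}

The class $\W$ is closed under finite wedges and $\PP$ is closed under finite products. We also need the following well known properties.

\begin{lemma}
\label{lem:WP}
Let $W$, $Y$ and $Y'$ be pointed spaces.
\begin{enumerate}
\item[(a)] If $W\in\W$ and $\Sigma Y\in\W$, then $W\wedge Y\in\W$ and $W\wedge Y_+\in\W$.
\item[(b)] If $\Sigma Y\in\W$ and $\Sigma Y'\in\W$, then $\Sigma(Y\times Y')\in\W$.
\item[(c)] If $Y\in\PP$, then $\Sigma Y\in\W$.
\item[(d)] If $W\in\W$, then $\Omega W\in\PP$.
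\end{enumerate}
\end{lemma}

\begin{proof}
For (a), distribute the smash product over the spheres of $W$, and use $S^n\wedge Y=\Sigma^{n-1}(\Sigma Y)$ and $S^n\wedge Y_+\simeq S^n\vee\Sigma^nY$. The suspension of a product is the wedge of the suspended smash products of its nonempty finite sets of factors. With (a), this gives (b). It also gives (c), by the James splitting $\Sigma\Omega S^{n+1}\simeq\bigvee_{j\geq1}S^{jn+1}$ \cite{J}. Part (d) is the Hilton--Milnor theorem \cite{H,M}, which expresses $\Omega W$ as a finite type product of spaces $\Omega S^n$ with $n\geq2$.
\end{proof}

\subsection{Homotopy fibres}

Let $PB$ be the contractible space of paths in $B$ which start at the basepoint, and let $p\colon PB\to B$ be the fibration $p(\gamma)=\gamma(1)$. The homotopy fibre of a pointed map $f\colon X\to B$ is
\[
\fib(f)=\{(x,\gamma)\in X\times PB : f(x)=\gamma(1)\}.
\]
If $f$ is an inclusion, we identify $\fib(f)$ with $p^{-1}(X)\subseteq PB$. We use four standard facts.

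\begin{enumerate}
\item[(F1)] For pointed maps $g\colon X\to B$ and $r\colon B\to Y$, there is a homotopy fibration $\fib(g)\to\fib(rg)\to\fib(r)$ whose second map is $(x,\gamma)\mapsto(g(x),\gamma)$.
\item[(F2)] If $f\colon X\to B$ is null homotopic, then $\fib(f)$ is fibre homotopy equivalent over $X$ to $X\times\Omega B$.
\item[(F3)] If a homotopy fibration $F\to E\to B$ has a pointed section, then $\Omega E\simeq\Omega B\times\Omega F$.
\item[(F4)] If $X\subseteq B$ is a closed cofibration, then so is $p^{-1}(X)\subseteq PB$ \cite[Theorem 12]{Str}.
\end{enumerate}

\subsection{Polyhedral products}

For $I\subseteq J$, the projection $Z_J\to Z_I$ has a section, given by putting basepoints in the coordinates indexed by $J\setminus I$. The following null homotopy will be used twice.

\begin{lemma}
\label{lem:null}
For any $I\subseteq[m]$, the inclusion $A^I\to Z_I$ is null homotopic.
\end{lemma}

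\begin{proof}
Contract the coordinates to their basepoints one after another, moving the $i$th coordinate inside $CA_i$. At each moment the support has at most one element, so it is a face of $K_I$.
\end{proof}

\section{The homotopy fibre of deleting a vertex}
\label{sec:fibre}

\subsection{Setup}

Let $v$, $M$, $N$ and $R$ be as in Theorem~\ref{thm:fibre}. Regard the link
\[
L=\{\sigma\subseteq M:\sigma\cup\{v\}\in K\}
\]
as a subcomplex of $K_N$, and let $X=\caa^L\subseteq Z_N$. There are inclusions
\[
X\times A^R\subseteq Z_N\times A^R\subseteq Z_M.
\]
Define
\[
F=\fib(X\times A^R\hookrightarrow Z_M),\qquad G=\fib(X\hookrightarrow Z_N).
\]
We express $H_{[m],M}$ in terms of $F$, then express $F$ in terms of $G$, and finally compute $\Sigma G$. The first two steps are valid for every simplicial complex $K$.

\subsection{Reduction to the neighbours of $v$}

\begin{lemma}
\label{lem:join}
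There is a homotopy equivalence $H_{[m],M}\simeq\Sigma F\wedge A_v$.
\end{lemma}

\begin{proof}
Separating the faces of $K$ which contain $v$ from those which do not gives
\[
Z_{[m]}=(X\times A^R\times CA_v)\cup(Z_M\times A_v)\subseteq Z_M\times CA_v .
\]
Pulling back the path fibration of $Z_M$ along the projection, we obtain
\[
H_{[m],M}=(F\times CA_v)\cup(PZ_M\times A_v).
\]
These two closed subspaces meet in $F\times A_v$, whose inclusion into the first is a cofibration. As $CA_v$ and $PZ_M$ are contractible, $H_{[m],M}$ is the homotopy pushout of the projections $F\leftarrow F\times A_v\rightarrow A_v$. This is the join $F*A_v\simeq\Sigma F\wedge A_v$.
\end{proof}

\begin{lemma}
\label{lem:neighbours}
There is a homotopy equivalence $F\simeq G\times A^R\times\Omega H_{M,N}$.
\end{lemma}

\begin{proof}
Apply (F1) to the inclusion $g\colon X\times A^R\to Z_M$ and the projection $r\colon Z_M\to Z_N$. Since $rg(x,a)=x$, we have $\fib(rg)=G\times A^R$. Hence $F$ is the homotopy fibre of
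\[
\theta\colon G\times A^R\to H_{M,N},\qquad \theta(\gamma,a)=\big((\gamma(1),a),\gamma\big).
\]
By (F2), it is enough to show that $\theta$ is null homotopic.

For $s\in[0,1]$, put $\gamma_s(t)=\gamma(st)$. Because $Z_N\times A^R\subseteq Z_M$, the formula
\[
\theta_s(\gamma,a)=\big((\gamma(s),a),\gamma_s\big)
\]
defines a homotopy of pointed maps into $H_{M,N}$, with $\theta_1=\theta$. The map $\theta_0$ is the composite
\[
G\times A^R\longrightarrow A^R\hookrightarrow Z_R=r^{-1}(*)\hookrightarrow H_{M,N},
\]
which is null homotopic by Lemma~\ref{lem:null}.
\end{proof}

\subsection{The suspension of $G$}

\begin{lemma}
\label{lem:top}
If $K$ is the $k$-skeleton of a flag complex, then $\Sigma G$ is given by \eqref{eq:G}.
\end{lemma}

\begin{proof}
If $\sigma\in K_N$, then the vertices of $\sigma\cup\{v\}$ are pairwise adjacent, so $\sigma\in L$ exactly when $|\sigma|\leq k$. Thus $K_N$ is obtained from $L$ by adding the faces with $k+1$ vertices. For each such face $\sigma$, let
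\[
D_\sigma=\{z\in Z_N:\supp(z)\subseteq\sigma\},\qquad
\partial D_\sigma=\{z\in Z_N:\supp(z)\subsetneq\sigma\}.
\]
Then $Z_N=X\cup\bigcup_\sigma D_\sigma$. Moreover, $D_\sigma\cap X=\partial D_\sigma$, and $D_\sigma\cap D_\tau\subseteq X$ for $\sigma\neq\tau$.

Let $p\colon PZ_N\to Z_N$ be the path fibration. By (F4), the inclusion of $G=p^{-1}(X)$ into the contractible space $PZ_N$ is a cofibration. Therefore
\[
\Sigma G\simeq PZ_N/G=\bigvee_\sigma p^{-1}(D_\sigma)/p^{-1}(\partial D_\sigma).
\]
The space $D_\sigma=\prod_{i\in\sigma}CA_i\times A^{N\setminus\sigma}$ deforms into $A^N$, so its inclusion into $Z_N$ is null homotopic by Lemma~\ref{lem:null}. By (F2), $p^{-1}(D_\sigma)$ is fibre homotopy equivalent to $D_\sigma\times\Omega Z_N$. An equivalence over $D_\sigma$ restricts to one over $\partial D_\sigma$, so
\[
p^{-1}(D_\sigma)/p^{-1}(\partial D_\sigma)
\simeq\frac{D_\sigma\times\Omega Z_N}{\partial D_\sigma\times\Omega Z_N}
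=\Big(\bigwedge_{i\in\sigma}CA_i/A_i\Big)\wedge\big(A^{N\setminus\sigma}\times\Omega Z_N\big)_+ .
\]
Since $CA_i/A_i=\Sigma A_i$, this proves \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Lemmas~\ref{lem:join} and~\ref{lem:neighbours} give \eqref{eq:H}, and Lemma~\ref{lem:top} gives \eqref{eq:G}.
\end{proof}

\section{Loop space decompositions for skeleta of flag complexes}
\label{sec:loops}

We prove the following statement, whose case $I=\emptyset$ is Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:relative}
Under the hypotheses of Theorem~\ref{thm:main}, $\Omega H_{[m],I}\in\PP$ for every $I\subseteq[m]$.
\end{theorem}

\begin{proof}
We induct on $m$. If $I=[m]$, and in particular if $m=0$, then $H_{[m],I}$ is contractible. Otherwise choose any vertex $v\notin I$, and define $M$, $N$ and $R$ as in Theorem~\ref{thm:fibre}. The full subcomplexes $K_M$ and $K_N$ are again $k$-skeleta of flag complexes, and they have fewer than $m$ vertices. By induction, the spaces
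\[
\Omega H_{M,I},\qquad \Omega H_{M,N},\qquad \Omega Z_N=\Omega H_{N,\emptyset}
\]
are in $\PP$. Their suspensions are then in $\W$, by Lemma~\ref{lem:WP}(c).

Parts (a) and (b) of Lemma~\ref{lem:WP}, applied to \eqref{eq:G}, show that $\Sigma G\in\W$. The same two parts, applied to \eqref{eq:H}, then show that $H_{[m],M}\in\W$. Hence $\Omega H_{[m],M}\in\PP$ by part (d).

Finally, applying (F1) to the projections $Z_{[m]}\to Z_M\to Z_I$ gives a homotopy fibration
\[
H_{[m],M}\longrightarrow H_{[m],I}\longrightarrow H_{M,I}.
\]
The section $Z_M\to Z_{[m]}$ commutes with the projections to $Z_I$, so it induces a section of this fibration. By (F3),
\begin{equation}
\label{eq:split}
\Omega H_{[m],I}\simeq\Omega H_{M,I}\times\Omega H_{[m],M},
\end{equation}
and both factors are in $\PP$.
\end{proof}

\begin{remark}
The equivalences \eqref{eq:H}, \eqref{eq:G} and \eqref{eq:split} form a recursion which writes $\Omega\caa^K$ as a product of $m$ loop spaces of wedges of spheres, one for each vertex. The Hilton--Milnor theorem then gives factors of the form $\Omega S^n$ only. To recover the convention of \cite{S1}, replace $\Omega S^n$ by $S^{n-1}\times\Omega S^{2n-1}$ for $n\in\{2,4,8\}$, using the Hopf fibrations.
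\end{remark}

We end with an example in which all three factors of $F$ are nontrivial.

\begin{example}
Let $K$ be the graph consisting of a $3$-cycle on $\{1,2,4\}$ and an isolated vertex $3$. Take $k=1$, $A_i=S^1$ for all $i$, and $v=4$. Then $N=\{1,2\}$ and $R=\{3\}$. Here $Z_N=D^2\times D^2$ and $X=S^3$, so $G\simeq S^3$ and $H_{M,N}\simeq Z_M$. Theorem~\ref{thm:fibre}, applied to the vertex $3$ of $K_M$, gives $H_{M,N}\simeq W$, where $W=\Sigma^2(S^1\times S^1)\simeq S^3\vee S^3\vee S^4$. Therefore
\[
\Omega\mathcal{Z}_K\simeq\Omega W\times\Omega\Sigma^2\big(S^3\times S^1\times\Omega W\big).
\]
\end{example}

\end{document}
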